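# Lévy space-time white noise as an integral of Dirac masses: a short proof of the Griffiths–Riedle embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffiths and Riedle proved that the Schwartz space embeds continuously in the space of integrands of a Lévy-valued random measure $M$ if and only if some weight $(1+|x|^2)^{-r}$ is $M$-integrable. In that case $M$ is a Lévy process of tempered distributions. Their proof rests on a regularisation theorem for cylindrical processes in duals of nuclear spaces. We instead construct the process directly as $\int\delta_x\,M(t,dx)$. The only probabilistic estimate needed follows from the one-dimensional Lévy–Itô decomposition and Doob's inequality. The same argument gives the embedding in $\mathcal D'(\mathcal O)$ and places the paths in an explicit weighted Sobolev space.

## 1. Introduction

### Previous results

We reprove the embedding theorem of Griffiths and Riedle [GR, Theorem 2.12] and its companion for general distributions [GR, Theorem 2.9]. They are stated below as Theorems 1 and 2. Numbering and comparisons refer to the July 2019 arXiv version of [GR]. Its later sections, on additive sheets and on cylindrical processes in Banach spaces, are not treated here.

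The substantial assertion in both theorems is that a distribution-valued Lévy process exists. The proof in [GR] first shows that the stochastic integrals form a cylindrical Lévy process. It then uses that the test function space is nuclear and ultrabornological in order to apply a theorem of Fonseca-Mora [FM2, Theorem 3.8]. That theorem rests in turn on the regularisation theorem of [FM1], an extension of Minlos' theorem to processes. I know of no other proof in this generality.

Other arguments are known under additional assumptions.

- For spatially stationary noise at a fixed time, temperedness is equivalent to the existence of a positive moment. Sufficiency is due to Fageot, Amini and Unser [FAU] and the equivalence to Dalang and Humeau [DH]. Fageot [F] gives another proof on the line.
- The weighted Besov regularity of stationary noise is studied with wavelets in [AF].
- Besov-valued versions of cylindrical Lévy processes in $L^2(\mathbb R^d)$ are obtained in [GR2], through a characterisation of Lévy measures on Besov spaces.

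### What is new

The contribution is the proof. For $s>d/2$, all Dirac masses $\delta_x$ have the same finite norm in the Hilbert space $H^{-s}(\mathbb R^d)$. A Hilbert-valued function can be integrated against $M$ whenever its norm can (Lemma 3, proved in full below). So for a suitable $M$-integrable weight $w$ we can simply define
$$
Y(t)=\frac1w\int w(x)\,\delta_x\,M(t,dx).
$$
This uses no nuclearity, cylindrical measures, Minlos theorem or regularisation theorem. It also needs no series expansion of test functions and no Poisson representation of $M$. We assume no moments, symmetry, spatial stationarity or absence of atoms.

The argument gives two small improvements on the statement in [GR]. The set inclusion $\mathcal S\subset L_M$ already implies the weight condition. Also, the paths are càdlàg in an explicit Hilbert space, with an explicit maximal inequality.

### Credit for the ingredients

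Random integrals of vector-valued functions are classical; see Rosiński [Ro]. For norm estimates in Hilbert space, see Marcus and Rosiński [MR]. The proof of Lemma 3 is the truncation argument of Kolmogorov's three-series theorem, and I claim no novelty for that lemma on its own. A scalar, fixed-time estimate of the same kind appears in [Ri, Section 3]. The properties of the modular in Section 3 are standard [RR, Ri]. Viewing the jumps of a noise as Dirac masses in a negative Sobolev space is familiar from stochastic PDE [PZ, CDH].

## 2. Setting and statements

Let $\mathcal O\subset\mathbb R^d$ be open, and let $\mathcal B_b(\mathcal O)$ be its relatively compact Borel subsets. A *Lévy-valued random measure* is a family of real random variables $M(t,A)$, for $t\ge0$ and $A\in\mathcal B_b(\mathcal O)$, with two properties:

- for each $t$, the map $M(t,\cdot)$ is a.s. countably additive along each disjoint sequence with union in $\mathcal B_b(\mathcal O)$, and takes independent values on disjoint sets;
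- for all $A_1,\dots,A_n$, the process $(M(t,A_1),\dots,M(t,A_n))_{t\ge0}$ is a Lévy process in $\mathbb R^n$.

We recall from Rajput and Rosiński [RR] the objects that occur in the statement, normalised as in [GR]. Put $\tau(y)=y\mathbf 1_{\{|y|\le1\}}$. Relative to $\tau$, the Lévy process $M(\cdot,A)$ has characteristic triplet
$$
\Big(\int_A a\,d\lambda,\quad \int_A g\,d\lambda,\quad \int_A\rho(x,\cdot)\,\lambda(dx)\Big).
$$
Here $\lambda$ is the control measure, which is finite on $\mathcal B_b(\mathcal O)$. We have $g\ge0$ and, after a change on a $\lambda$-null set,
$$
|a(x)|+g(x)+\int(1\wedge y^2)\,\rho(x,dy)\le1\qquad\text{for all }x.
$$
For $v\in\mathbb R$, $u\ge0$ and Borel $f$, define
$$
\begin{aligned}
U(v,x)&=va(x)+\int\big(\tau(vy)-v\tau(y)\big)\,\rho(x,dy),\\
\Phi(u,x)&=\sup_{|v|\le u}|U(v,x)|+u^2g(x)+\int(1\wedge u^2y^2)\,\rho(x,dy),\\
m(f)&=\int_{\mathcal O}\Phi(|f(x)|,x)\,\lambda(dx).
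\end{aligned}
$$
The Musielak–Orlicz space $L_M=\{f:m(f)<\infty\}$ is a linear metric space in which $f_n\to0$ if and only if $m(f_n)\to0$.

The integral $J(t)f=\int f(x)\,M(t,dx)$ is defined by linearity for simple functions, meaning finite combinations of indicators of sets in $\mathcal B_b(\mathcal O)$. A general $f$ is *integrable* if there are simple $f_n\to f$ $\lambda$-a.e. such that $J(t)(\mathbf 1_Af_n)$ converges in probability for every Borel $A$ and every $t$. Then $J(t)f=\lim J(t)f_n$, and the limit does not depend on the sequence. The integrable functions are exactly the elements of $L_M$ [RR].

Write $w_r(x)=(1+|x|^2)^{-r}$. The Schwartz space $\mathcal S=\mathcal S(\mathbb R^d)$ carries the increasing norms
$$
\|f\|_k=\max_{|\alpha|\le k}\,\sup_x\,|\partial^\alpha f(x)|/w_k(x).
$$
The duals $\mathcal S'$ and $\mathcal D'(\mathcal O)$ carry their strong topologies and Borel $\sigma$-algebras. As in [FM2, Definition 3.4], a *Lévy process* in such a space starts at $0$, has independent stationary increments, and has Radon laws that are weakly continuous at $t=0$.

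The Sobolev space $H^{-s}$ is the separable Hilbert space of real tempered distributions $h$ on $\mathbb R^d$ with
$$
\|h\|_{H^{-s}}^2=\int|\hat h(\xi)|^2(1+|\xi|^2)^{-s}\,d\xi<\infty .
$$
The Fourier transform is normalised by $\hat\delta_x(\xi)=e^{-ix\cdot\xi}$. For $s>d/2$, the number $c_s=\|\delta_x\|_{H^{-s}}$ is therefore finite and independent of $x$.

**Theorem 1.** *For a Lévy-valued random measure $M$ on $\mathbb R^d$, the following are equivalent:*

- *(a) $\mathcal S$ is continuously embedded in $L_M$;*
- *(b) $w_r\in L_M$ for some $r>0$;*
- *(c) $\mathcal S\subset L_M$.*

*In this case each $J(t):\mathcal S\to L^0(\Omega,P)$ is well defined and continuous, and there is a càdlàg Lévy process $Y$ in $\mathcal S'$ with*
$$
\langle f,Y(t)\rangle=J(t)f\quad\text{a.s., for all }f\in\mathcal S,\ t\ge0.
$$
*Moreover, given $r$ as in (b) and $s>d/2$, one can choose $Y$ so that $w_rY$ is a càdlàg Lévy process in $H^{-s}$ and*
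$$
P\Big(\sup_{t\le T}\|w_rY(t)\|_{H^{-s}}>\varepsilon\Big)\le4T\,m(c_sw_r/\varepsilon)\qquad(T,\varepsilon>0).
$$

Condition (c) and the last sentence are the additions to [GR, Theorem 2.12].

**Theorem 2.** *For every Lévy-valued random measure $M$ on $\mathcal O$, the space $\mathcal D(\mathcal O)$ is continuously embedded in $L_M$, and each $J(t)$ is continuous on it. There is a càdlàg Lévy process $Y$ in $\mathcal D'(\mathcal O)$ with $\langle f,Y(t)\rangle=J(t)f$ a.s., for all $f\in\mathcal D(\mathcal O)$ and $t\ge0$.*

We use two textbook results from probability.

**Lévy–Itô decomposition on the line** [S, Theorems 11.5 and 19.2]. A real Lévy process with triplet $(b,\sigma^2,\kappa)$ has a càdlàg version $X$, and
$$X(t)=bt+N(t)+B(t).$$
Here $B$, the sum of the jumps of $X$ of modulus greater than $1$, is compound Poisson with rate $\kappa(\{|y|>1\})$. The process $N$ is a centred Lévy process with $EN(t)^2=t\big(\sigma^2+\int_{|y|\le1}y^2\,\kappa(dy)\big)$.

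**Doob's inequality.** A càdlàg square-integrable martingale $N$ in a Euclidean space satisfies $P(\sup_{t\le T}\|N(t)\|>c)\le c^{-2}E\|N(T)\|^2$.

## 3. Elementary properties of $m$

The function $\Phi(\cdot,x)$ is nondecreasing and vanishes at $0$. For $|v|\le1$ we have $\tau(vy)-v\tau(y)=\tau(vy)\mathbf 1_{\{|y|>1\}}$. Hence, for $0\le u\le1$,
$$
\Phi(u,x)\le u\big(|a(x)|+g(x)\big)+2\int\min(1,y^2,u|y|)\,\rho(x,dy).
$$
So $\Phi(1,x)\le2$, and $\Phi(u,x)\to0$ as $u\downarrow0$.

Next, $U(2v,x)-2U(v,x)=\int(\tau(2vy)-2\tau(vy))\,\rho(x,dy)$, and $|\tau(2z)-2\tau(z)|\le4(1\wedge z^2)$. It follows that $\Phi(2u,x)\le8\,\Phi(u,x)$.

These observations and dominated convergence give the two facts we need.

**(M1)** $L_M$ is a vector space containing $\mathbf 1_K$ for every compact $K\subset\mathcal O$. If $|f|\le|F|$, then $m(f)\le m(F)$.

**(M2)** If $f_n\to0$ pointwise and $|f_n|\le F\in L_M$, then $m(f_n)\to0$.

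## 4. Integrating a Hilbert-valued function

**Lemma 3.** *Let $H$ be a real separable Hilbert space. Let $G:\mathcal O\to H$ be Borel, and suppose that the function $\|G\|:x\mapsto\|G(x)\|$ belongs to $L_M$. Then there is a càdlàg Lévy process $Z_G$ in $H$ such that*
$$
\ell(Z_G(t))=J(t)(\ell\circ G)\quad\text{a.s., for all }\ell\in H',\ t\ge0,\tag{1}
$$
$$
P\Big(\sup_{t\le T}\|Z_G(t)\|>\varepsilon\Big)\le4T\,m(\|G\|/\varepsilon)\qquad\text{for all }T,\varepsilon>0.\tag{2}
$$

*Proof.* **Step 1: simple $G$.** Write $G=\sum_{j=1}^nu_je_j\mathbf 1_{A_j}$ with disjoint $A_j\in\mathcal B_b(\mathcal O)$, numbers $u_j>0$ and unit vectors $e_j$. The $e_j$ need not be orthogonal. Let $X_j$ be a càdlàg version of $u_jM(\cdot,A_j)$, and put
$$
Z_G=\sum_jX_je_j .
$$
This is a Lévy process satisfying (1). By additivity of $M$ it depends linearly on $G$, up to indistinguishability. It therefore suffices to prove (2) for $\varepsilon=1$.

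The processes $X_j$ are independent. Indeed, $(X_1,\dots,X_n)$ has independent increments, and by stationarity each increment has independent coordinates.

Scaling the Lévy–Khintchine formula by $u_j$ gives the triplet of $X_j$. Its drift is $b_j=\int_{A_j}U(u_j,x)\,\lambda(dx)$ and its Gaussian variance is $u_j^2\int_{A_j}g\,d\lambda$. Its Lévy measure is the image of that of $M(\cdot,A_j)$ under $y\mapsto u_jy$. Take the Lévy–Itô decomposition
$$X_j(t)=b_jt+N_j(t)+B_j(t),$$
let $p_j$ be the jump rate of $B_j$, and put $v_j=EN_j(1)^2$. By the definition of $\Phi$,
$$
\sum_j\big(|b_j|+v_j+p_j\big)\le\sum_j\int_{A_j}\Phi(u_j,x)\,\lambda(dx)=m(\|G\|).\tag{3}
$$

We may assume $T\,m(\|G\|)\le\frac12$, since otherwise (2) is trivial. We now bound the three parts of $Z_G$ on $[0,T]$.

- By (3), the drift $t\sum_jb_je_j$ has norm at most $\frac12$.
- The probability that some $B_j$ jumps is at most $T\sum_jp_j$.
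- The $N_j$ are independent and centred. So $N=\sum_jN_je_j$ is a martingale with $E\|N(T)\|^2=T\sum_jv_j$.

By Doob's inequality and (3),
$$
\begin{aligned}
P\Big(\sup_{t\le T}\|Z_G(t)\|>1\Big)
&\le T\sum_jp_j+P\Big(\sup_{t\le T}\|N(t)\|>\tfrac12\Big)\\
&\le T\sum_j(p_j+4v_j)\le4T\,m(\|G\|).
\end{aligned}
$$

**Step 2: general $G$.** There are simple $G_n\to G$ pointwise with $\|G_n\|\le\|G\|$. To see this, take a dense sequence $h_1=0,h_2,\dots$ in $H$ and compact sets $K_n\uparrow\mathcal O$. Put $G_n=0$ off $K_n$. For $x\in K_n$, let $G_n(x)$ be the first nearest point to $G(x)$ among those $h_i$, $i\le n$, with $\|h_i\|\le\|G(x)\|$.

By (M1) and (M2), $m(\|G_n-G_k\|/\varepsilon)\to0$ as $n,k\to\infty$, for every $\varepsilon>0$. By Step 1, the sequence $(Z_{G_n})$ is Cauchy in probability for the supremum norm on each interval $[0,T]$. Hence a subsequence converges almost surely, uniformly on bounded intervals. Call the limit $Z_G$, and set it to $0$ on the exceptional null set.

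This convergence preserves càdlàg paths, the value $0$ at time $0$, and independence and stationarity of increments. So $Z_G$ is a Lévy process. Inequality (2) passes to the limit by Fatou's lemma, because $m(\|G_n\|/\varepsilon)\le m(\|G\|/\varepsilon)$.

Finally, the same Cauchy estimate applies to $\mathbf 1_AG_n$ for every Borel $A$. Thus $(\ell\circ G_n)$ is an approximating sequence of the kind that defines $J(t)(\ell\circ G)$, and (1) passes to the limit too. ∎

## 5. Proof of the theorems

Both theorems follow by applying Lemma 3 to weighted Dirac masses.

**Proposition 4.** *Let $E=\mathcal D(\mathcal O)$, or let $E=\mathcal S$ and $\mathcal O=\mathbb R^d$. Suppose that $w\in L_M$ is smooth and strictly positive, and that $f\mapsto f/w$ (extended by zero outside $\mathcal O$) maps $E$ continuously into $\mathcal S$. Then $E$ is continuously embedded in $L_M$, and each $J(t)$ is continuous on $E$. There is a càdlàg Lévy process $Y$ in $E'$ with $\langle f,Y(t)\rangle=J(t)f$ a.s., for all $f\in E$ and $t\ge0$.*

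*Proof.* The norm $q(f)=\sup|f/w|$ is continuous on $E$, and $|f|\le q(f)\,w$. By (M1), $f\in L_M$ and $m(f)\le m(q(f)w)$. By Lemma 3 with $H=\mathbb R$,
$$P(|J(t)f|>\varepsilon)\le4t\,m(q(f)w/\varepsilon).$$
By (M2), both bounds tend to $0$ as $q(f)\to0$. This proves the two continuity statements.

Fix $s>d/2$, and take
$$
H=H^{-s},\qquad G(x)=w(x)\,\delta_x .
$$
The map $G$ is continuous, by dominated convergence in the integral defining the norm. Also $\|G\|=c_sw\in L_M$. Let $Z=Z_G$ be the Lévy process given by Lemma 3.

Define $R:H\to E'$ by $\langle f,Rh\rangle=\langle f/w,h\rangle$. For $\varphi\in\mathcal S$, the Cauchy–Schwarz inequality gives
$$
|\langle\varphi,h\rangle|\le(2\pi)^{-d}\Big(\int|\hat\varphi(\xi)|^2(1+|\xi|^2)^s\,d\xi\Big)^{1/2}\,\|h\|_{H^{-s}} .
$$
For $\varphi=f/w$, the coefficient of $\|h\|_{H^{-s}}$ is a continuous seminorm of $f\in E$, so it is bounded on bounded subsets of $E$. Thus $R$ is a continuous linear map into the strong dual $E'$.

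Put $Y=RZ$. As a continuous linear image of $Z$, it is Borel measurable at each time, is càdlàg, starts at $0$, and has independent stationary increments. Its laws are continuous images of probability measures on a Polish space, so they are Radon. They are weakly continuous at $0$ because the paths are right-continuous. Hence $Y$ is a Lévy process in $E'$.

Finally, apply (1) to $\ell(h)=\langle f/w,h\rangle$. Since $\ell(G(x))=f(x)$, we obtain $\langle f,Y(t)\rangle=J(t)f$ a.s. ∎

**Proof of Theorem 1.** Assume (b). Multiplication by $(1+|x|^2)^r$ is continuous on $\mathcal S$, so Proposition 4 applies with $w=w_r$. It gives (a), the continuity of $J(t)$, and the process $Y$. By construction $w_rY=Z$, so the last sentence of the theorem follows from Lemma 3.

Clearly (a) implies (c). It remains to show that (c) fails if (b) fails.

Fix $\chi\in\mathcal D(\mathbb R^d)$ with $\chi\ge0$ and $\chi=1$ on the unit ball. Each derivative of $w_k$ is bounded in modulus by a constant multiple of $w_k$. By Leibniz' rule there is therefore $\theta_k>0$ with
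$$
\|\theta_kw_k\,\chi(\cdot/n)\|_k\le2^{-k}\qquad\text{for all }n\ge1 .
$$
If (b) fails, then $m(\theta_kw_k)=\infty$ for every $k\ge1$, by (M1). By monotone convergence we can choose $n_k$ with $m(\theta_kw_k\mathbf 1_{\{|x|\le n_k\}})\ge k$. The series
$$
f=\sum_{k\ge1}\theta_kw_k\,\chi(\cdot/n_k)
$$
converges in $\mathcal S$, since the norms $\|\cdot\|_k$ increase with $k$. Its terms are nonnegative, so $m(f)\ge k$ for every $k$. Thus $f\in\mathcal S\setminus L_M$. ∎

**Proof of Theorem 2.** Let $(\varphi_j)_{j\ge1}\subset\mathcal D(\mathcal O)$ be a locally finite partition of unity, with $\varphi_j\ge0$ and supports $K_j$. By (M1) and (M2), choose $\varepsilon_j>0$ with $m(\varepsilon_j\mathbf 1_{K_j})\le2^{-j}$.

The function $w=\sum_j\varepsilon_j\varphi_j$ is smooth and strictly positive. Each value $w(x)$ is an average of the finitely many $\varepsilon_j$ with $x\in K_j$, so it is at most the largest of them. Hence
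$$
m(w)\le\sum_jm(\varepsilon_j\mathbf 1_{K_j})\le1 .
$$
Division by $w$ is continuous on $\mathcal D(\mathcal O)$, and $\mathcal D(\mathcal O)$ embeds continuously in $\mathcal S$. Proposition 4 now applies. ∎

## 6. Remarks

**What has been removed.** In [GR], the Lévy property of $(J(t)f_1,\dots,J(t)f_n)$ is proved separately, as Lemma 2.10, before the regularisation theorem is invoked. Here it is the case $H=\mathbb R^n$ of Lemma 3. The constant in (2) does not depend on the dimension, so the same passage to the limit produces $Y$, and the regularisation step disappears. The embedding $L^2(\lambda)\subset L_M$ for finite $\lambda$ [GR, Lemma 2.11], used there for Theorem 2, is not needed. Neither is the extension to a completion of $\mathcal S$, used there for (a)⇒(b). The domination argument for (b)⇒(a) is essentially that of [GR].

**The Sobolev exponent is optimal for this class of noises.** The random measure $M(t,A)=t\,\delta_0(A)$ satisfies (b) for every $r$. It gives $w_rY(t)=t\delta_0$, which does not belong to $H^{-d/2}$ when $t>0$.

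## References

[AF] S. Aziznejad and J. Fageot, Wavelet analysis of the Besov regularity of Lévy white noise, *Electron. J. Probab.* 25 (2020), no. 158.

[CDH] C. Chong, R. C. Dalang and T. Humeau, Path properties of the solution to the stochastic heat equation with Lévy noise, *Stoch. Partial Differ. Equ. Anal. Comput.* 7 (2019), 123–168.

[DH] R. C. Dalang and T. Humeau, Lévy processes and Lévy white noise as tempered distributions, *Ann. Probab.* 45 (2017), 4389–4418.

[F] J. Fageot, On tempered discrete and Lévy white noises, arXiv:2201.00797.

[FAU] J. Fageot, A. Amini and M. Unser, On the continuity of characteristic functionals and sparse stochastic modeling, *J. Fourier Anal. Appl.* 20 (2014), 1179–1211.

[FM1] C. A. Fonseca-Mora, Existence of continuous and càdlàg versions for cylindrical processes in the dual of a nuclear space, *J. Theoret. Probab.* 31 (2018); arXiv:1511.08443.

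[FM2] C. A. Fonseca-Mora, Lévy processes and infinitely divisible measures in the dual of a nuclear space, *J. Theoret. Probab.* 33 (2020); arXiv:1701.06630.

[GR] M. Griffiths and M. Riedle, Modelling Lévy space-time white noises, arXiv:1907.04193 (July 2019).

[GR2] M. Griffiths and M. Riedle, Regularisation of cylindrical Lévy processes in Besov spaces, arXiv:2409.13880.

[MR] M. B. Marcus and J. Rosiński, $L^1$-norm of infinitely divisible random vectors and certain stochastic integrals, *Electron. Commun. Probab.* 6 (2001), 15–29.

[PZ] S. Peszat and J. Zabczyk, *Stochastic Partial Differential Equations with Lévy Noise*, Cambridge University Press, 2007.

[RR] B. S. Rajput and J. Rosiński, Spectral representations of infinitely divisible processes, *Probab. Theory Related Fields* 82 (1989), 451–487.

[Ri] M. Riedle, Stochastic integration with respect to a Lévy basis, arXiv:2605.16072.

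[Ro] J. Rosiński, Random integrals of Banach space valued functions, *Studia Math.* 78 (1984), 15–38.

[S] K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
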